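\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheoremstyle{quoted}{3pt}{3pt}{\itshape}{\parindent}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{quoted}
\newtheorem*{Quoted}{}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\KKt}{\widetilde{\mathcal{K}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Xgal}{X_{\mathrm{gal}}}
\newcommand{\Xaff}{X^{\mathrm{aff}}}
\newcommand{\Xaffgal}{X_{\mathrm{gal}}^{\mathrm{aff}}}
\newcommand{\Caff}{C^{\mathrm{aff}}}
\newcommand{\Cproj}{C^{\mathrm{proj}}}
\newcommand{\cj}[2]{{}^{#1}#2}

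\begin{document}

\title[Liedtke's Theorem on Galois Closures]{A Short Proof of Liedtke's Theorem on\\ Galois Closures of Generic Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liedtke determined a natural quotient of the fundamental group of the Galois closure of a generic projection. His proof depends on a presentation of a subgroup of a product of free groups, which has to be computed separately. We give a short proof that needs no such presentation. Instead, we construct one automorphism and use it to adjoin free generators one at a time. The argument also covers projections of degree $4$.
\end{abstract}
\maketitle

\section*{Introduction}

A generic projection $f:X\to\PP^2$ of degree $n$ turns a smooth complex projective surface into a branched cover of the plane with monodromy group $\Sym_n$. The Galois closure $\Xgal$ of this cover is smooth as well, and its fundamental group is encoded in the complement of the branch curve $D$. By computing this group for $X=\PP^1\times\PP^1$, Moishezon and Teicher \cite{mote} found simply connected surfaces of general type with positive index. Further families were then treated one by one.

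Liedtke \cite{li} discovered the pattern behind these computations. He singled out a normal subgroup, generated by commutators and triple commutators of loops around $D$, and determined the quotient by it for all good generic projections at once. The purpose of this article is to give a simpler proof of his result.
\medskip

Let $\Aff^2$ be the complement of a generic line, and let $\Xaff$ and $\Xaffgal$ be its preimages in $X$ and $\Xgal$. Liedtke's subgroups of $\pi_1(\Xaffgal)$ and $\pi_1(\Xgal)$ are called $\Caff$ and $\Cproj$, see Definition \ref{cdef}. For a group $G$ we write $\KK(G,n)$ for the kernel of the product map $G^n\to G^{\ab}$. It has a natural central extension $\KKt(G,n)$ with kernel $H_2(G,\ZZ)$, see Definition \ref{ktdef}. The following two statements are Theorems 3.6 and 4.5 of \cite{li}, where $n\geq5$ is assumed. We prove them for $n\geq4$.

\begin{Quoted}[Theorem \ref{affine}]
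The group $\pi_1(\Xaffgal)/\Caff$ is isomorphic to $\KKt(\pi_1(\Xaff),n)$.
\end{Quoted}

\begin{Quoted}[Theorem \ref{projective}]
There are central extensions
\begin{gather*}
0\to H_2(\pi_1(\Xaff),\ZZ)/Z\to\pi_1(\Xgal)/\Cproj\to Q\to1,\\
0\to\ker\kappa_{n-1}\to Q\to\KK(\pi_1(X),n)\to1,
\end{gather*}
with $Z$ cyclic. Here $\kappa_{n-1}:K^{n-1}\to\pi_1(\Xaff)^{\ab}$ is the product map, and $K$ is the cyclic kernel of $\pi_1(\Xaff)\to\pi_1(X)$.
\end{Quoted}

Both theorems are really about a quotient $A$ of $\pi_1(\Aff^2-D)$. This group is generated by involutions lying over the transpositions of $\Sym_n$. Two of these involutions commute if their transpositions are disjoint, and they satisfy the braid relation if their transpositions share exactly one letter. The difficulty is to show that $A$ is a quotient of $\KK(F,n)\rtimes\Sym_n$ for a free group $F$. Liedtke deduces this from a presentation of the latter group \cite[Theorem 2.11]{li}. His own proof of that presentation was a long Reidemeister--Schreier computation. It is omitted from \cite{li} in favour of a theorem of Rowen, Teicher and Vishne \cite[Theorem 5.7]{rtv}. The closest later result known to us is due to Sinchuk \cite{si}, who identifies $H_2(G,\ZZ)$ inside a group generated by transpositions with labels in $G$. His proof uses a rewriting process together with results of Rehmann and Dennis.

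We replace this step by Lemma \ref{twist} and Proposition \ref{adjoin}. The idea is as follows. The element $(x,1,\dots,1)$ of $F^n$ usually lies outside $\KK(F,n)$. However, on anything that does not involve the letter $j$, it acts like the element of $\KK(F,n)$ that has an additional entry $x^{-1}$ in position $j$. A braid relation involves only three letters, so there is always a letter to spare. This lets us write down the corresponding automorphism of $A$ before we know what $A$ is. Once the automorphism is adjoined to $A$, a single commutation relation is all that has to be computed in order to add the generator $x$ to $F$.

Several ingredients come from earlier work. Comparing two embeddings of $\Sym_n$ is an idea of \cite[Section 4]{rtv}. Those authors also note that, in their groups, the comparison extends to an automorphism, and they pass from $\KK(F,n)$ to $F^n$ by adjoining generators, all at once. Constructing an automorphism first and then mapping a right-angled Artin group to the semidirect product with $\ZZ$ is the method that Dicks and Leary \cite{dl} used for Bestvina--Brady groups. The translation from geometry to group theory, Proposition \ref{hopf}, the plan of mapping $\KK(F,n)\rtimes\Sym_n$ onto $A$, and the passage to the projective case follow Liedtke. We prove all of these steps here. Apart from elementary topology and group theory, we quote only the theorem of Zariski and van Kampen, the Coxeter presentation of $\Sym_n$, and Hopf's formula for $H_2$. We do not address Liedtke's question whether $\Caff$ is trivial.
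\medskip

Section \ref{geometry} expresses the fundamental groups in terms of $A$. Section \ref{groups} is pure group theory and contains the new argument. The two theorems are deduced in Sections \ref{affinesec} and \ref{projectivesec}. In Section \ref{examples} we apply them to simply connected surfaces and to the Veronese surface.

\section{Generic projections and meridians}
\label{geometry}

Let $X$ be a smooth connected complex projective surface. Let $f:X\to\PP^2$ be a finite morphism of degree $n\geq4$ with branch curve $D$ and Galois closure $\Xgal$. We assume only that
\begin{enumerate}
\item a general point of each component of $D$ has exactly $n-1$ preimages in $X$, and
\item $\Xgal$ is smooth.
\end{enumerate}
The good generic projections of \cite[Definition 1.7]{li} have these properties by definition.

We write $\cj{g}{h}:=ghg^{-1}$ and $[g,h]:=ghg^{-1}h^{-1}$. Permutations act on the left, and $\Sym_{n-1}\subset\Sym_n$ is the stabiliser of the letter $1$.

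Put $\Pi:=\pi_1(\Aff^2-D)$. A \emph{meridian} is an element of $\Pi$ that follows a path to a point near a general point of a component of $D$, encircles $D$ once in the positive sense, and returns along the same path. In a generic line we choose a standard system of meridians $\Gamma_1,\dots,\Gamma_m$, where $m=\deg D$, so that $\delta:=\Gamma_1\cdots\Gamma_m$ is a loop around infinity. The meridians are exactly the conjugates of the $\Gamma_i$. We use the following classical result, see \cite{vk} or the survey \cite{co}.

\begin{Theorem}[Zariski, van Kampen]
\label{zvk}
The group $\Pi$ has a presentation with generators $\Gamma_1,\dots,\Gamma_m$ in which every relation has the form $\cj{w}{\Gamma_i}=\Gamma_j$ for a word $w$. The element $\delta$ is central, and $\pi_1(\PP^2-D)=\Pi/\langle\delta\rangle$.
\end{Theorem}

In the usual formulation, the relations say that the monodromy braids fix the generators. They have the stated form because a braid sends each generator to a conjugate of a generator. As the line at infinity is transverse to $D$, the monodromy around it is the full twist, and this makes $\delta$ central.

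By assumption (1), the monodromy $\psi:\Pi\to\Sym_n$ of $f$ sends meridians to transpositions. Its image is transitive and generated by transpositions, so $\psi$ is surjective. Since $f$ is not branched along the line at infinity, $\psi(\delta)=1$.

\begin{Definition}
\label{cdef}
Let $\Caff\subset\ker\psi$ be the subgroup generated by the elements
$$\begin{array}{ll}
sts^{-1}t^{-1}&\mbox{if $\psi(s)$ and $\psi(t)$ are disjoint,}\\
stst^{-1}s^{-1}t^{-1}&\mbox{if $\psi(s)$ and $\psi(t)$ share exactly one letter,}
\end{array}$$
where $s$ and $t$ run through all meridians. It is normal in $\Pi$. Its image in $\pi_1(\Xaffgal)$ is again called $\Caff$, and its image in $\pi_1(\Xgal)$ is called $\Cproj$.
\end{Definition}

This is \cite[Definition 3.3]{li}, with the misprint $\gamma\Gamma_i\gamma$ read as $\gamma\Gamma_i\gamma^{-1}$. The second meridian is inverted there, which makes no difference in $\pi_1(\Xaffgal)$ because squares of meridians vanish in that group.

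Let $A$ be the quotient of $\Pi$ by $\Caff$ and the squares of all meridians, and let $T\subset A$ be the image of the set of meridians. We keep the names $\psi$, $\Gamma_i$ and $\delta$ when working in $A$, and we put $A_1:=\psi^{-1}(\Sym_{n-1})\subset A$.

\begin{Proposition}
\label{dictionary}
There are isomorphisms
$$\pi_1(\Xaffgal)/\Caff\cong\ker(\psi:A\to\Sym_n),\qquad
\pi_1(\Xaff)\cong A_1/\langle T\cap A_1\rangle.$$
Dividing these groups by the images of $\delta$ gives $\pi_1(\Xgal)/\Cproj$ and $\pi_1(X)$, respectively.
\end{Proposition}

\begin{proof}
Over $\Aff^2-D$, the surfaces $\Xaffgal$ and $\Xaff$ are the unramified covers that belong to the subgroups $\ker\psi$ and $\psi^{-1}(\Sym_{n-1})$ of $\Pi$. Both surfaces are smooth, so filling in the preimage of $D$ kills precisely the small loops around its components. Over a general point of $D$ the covers have the local form $(z,w)\mapsto(z,w)$ or $(z^2,w)$. Thus the loops to be killed are the meridians that lie in the subgroup in question, and the squares of the remaining meridians. This proves the first isomorphism.

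For the second, we work modulo the squares of all meridians. We have to show that each generator of $\Caff$ is a product of meridians fixing the letter $1$. Such a generator equals $(st)^\nu$ with $\nu\in\{2,3\}$, and exchanging $s$ and $t$ inverts it. If one of the two fixes $1$, say $t$, we write $(st)^\nu=t't$ with $t'=(st)^{\nu-1}s$. Then $t'$ is a meridian and $\psi(t')=\psi(t)$. If neither fixes $1$, then $\nu=3$, and both factors of $(st)^3=(sts)(tst)$ are meridians fixing $1$.

The same argument over $\PP^2$, with $\Pi/\langle\delta\rangle$ in place of $\Pi$, gives the last assertion.
\end{proof}

\section{Groups generated by lifts of transpositions}
\label{groups}

We first recall Liedtke's constructions, for which $n\geq3$ is enough. Then we determine all groups that share the formal properties of $A$.

\subsection*{Reflections in a wreath product}

Let $H$ be a group and let $\KK(H,n)$ be the kernel of the product map $H^n\to H^{\ab}$. We put
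$$\EE(H,n):=\KK(H,n)\rtimes\Sym_n\ \subset\ H^n\rtimes\Sym_n.$$
For $h\in H$, let $h_{(i)}\in H^n$ have the entry $h$ in position $i$ and trivial entries elsewhere. For $i\neq j$ we define
$$d_{ij}(h):=h_{(i)}h_{(j)}^{-1},\qquad t_{ij}(h):=d_{ij}(h)\cdot(i\,j).$$
The elements $t_{ij}(h)=t_{ji}(h^{-1})$ are involutions, which we call \emph{reflections}. Conjugation by $\Sym_n$ permutes their indices, and for $g=(g_1,\dots,g_n)\in H^n$ we have
\begin{equation}
\label{conj}
\cj{g}{t_{ij}(h)}=t_{ij}(g_ihg_j^{-1}).
\end{equation}

\begin{Lemma}
\label{generate}
Let $n\geq3$. The elements $d_{ij}(h)$ generate $\KK(H,n)$. The reflections form a single conjugacy class of $\EE(H,n)$ and generate this group.
\end{Lemma}

\begin{proof}
Multiplying an element of $\KK(H,n)$ by suitable $d_{1j}(h)$, we can clear all entries but the first, which then lies in $[H,H]$. So the first claim follows from
\begin{equation}
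\label{comm}
[g,h]_{(1)}=[d_{12}(g),d_{13}(h)].
\end{equation}
By (\ref{conj}), the set of reflections is stable under conjugation, and $d_{ik}(h)$ conjugates $(i\,j)$ to $t_{ij}(h)$ for any third letter $k$. Finally, $t_{ij}(1)=(i\,j)$ and $t_{ij}(h)t_{ij}(1)=d_{ij}(h)$.
\end{proof}

\subsection*{Liedtke's central extension}

\begin{Definition}
\label{ktdef}
Let $G=F/R$ with $F$ free, and let $L_R$ be the normal closure of $\KK(R,n)$ in $F^n$. We put $\KKt(G,n):=\KK(F,n)/L_R$.
\end{Definition}

By Lemma \ref{generate}, the group $L_R$ is generated by the $F^n$-conjugates of the $d_{ij}(r)$ with $r\in R$. Changing a third entry of the conjugating element moves it into $\KK(F,n)$ and does not affect the conjugate. Hence
\begin{equation}
\label{closure}
L_R\mbox{ is the normal closure of }\{d_{12}(r)\mid r\in R\}\mbox{ in }\EE(F,n).
\end{equation}
In particular, $\Sym_n$ acts on $\KKt(G,n)$.

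\begin{Proposition}
\label{hopf}
The group $\KKt(G,n)$ is independent of the presentation of $G$. The natural $\Sym_n$-equivariant map $\KKt(G,n)\to\KK(G,n)$ is surjective. Its kernel is isomorphic to $H_2(G,\ZZ)$, is central, and lies in the commutator subgroup.
\end{Proposition}

\begin{proof}
For $u\in F$ and $r\in R$, the element $d_{ij}(u)^{-1}d_{ij}(ur)$ is the conjugate of $d_{ij}(r)$ by $u_{(j)}$. So the class of the generator $d_{ij}(u)$ modulo $L_R$ depends only on the image of $u$ in $G$. Given a second presentation $G=F'/R'$, any lifts $F\to F'$ and $F'\to F$ of the identity of $G$ therefore induce mutually inverse maps.

The product map $\mu:R^n\to R/[F,R]$ is a surjective homomorphism that is invariant under conjugation by $F^n$. It kills the $d_{ij}(r)$ and hence $L_R$. Conversely, an element of $\ker\mu$ is congruent modulo the $d_{1j}(r)$ to some $v_{(1)}$ with $v\in[F,R]$. This lies in $L_R$ because $[u,r]_{(1)}=[u_{(1)},d_{12}(r)]$. Thus $R^n/L_R\cong R/[F,R]$, and this group is central in $F^n/L_R$.

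The map to $\KK(G,n)$ is surjective by Lemma \ref{generate}. Its kernel is the central subgroup
$$(R^n\cap\KK(F,n))/L_R\ \cong\ (R\cap[F,F])/[F,R],$$
which is $H_2(G,\ZZ)$ by Hopf's formula \cite[Theorem II.5.3]{br}. Its elements are represented by $v_{(1)}$ with $v\in R\cap[F,F]$, so (\ref{comm}) places them in the commutator subgroup.
\end{proof}

\subsection*{Admissible groups}

From now on $n\geq4$. In the rest of this section, $A$ is any group with generators $\Gamma_1,\dots,\Gamma_m$ and a surjection $\psi:A\to\Sym_n$ that sends these generators to transpositions. Let $T$ be the set of conjugates of the $\Gamma_i$, and put $A_1:=\psi^{-1}(\Sym_{n-1})$. The \emph{support} of $t\in T$ is the pair of letters moved by $\psi(t)$. The set $T_{ij}$ of elements of $T$ with support $\{i,j\}$ is non-empty, since $\psi$ is surjective.

\begin{Definition}
We call $A$ \emph{admissible} if the following conditions hold.
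\begin{itemize}
\item[(A1)] $A$ is presented on the $\Gamma_i$ by the relations $\Gamma_i^2=1$ and a set of relations of the form $\cj{v}{\Gamma_i}=\cj{w}{\Gamma_j}$, where $v$ and $w$ are words.
\item[(A2)] Elements $s,t\in T$ satisfy $\cj{s}{t}=t$ if their supports are disjoint, and $\cj{s}{t}=\cj{t}{s}$ if their supports share exactly one letter.
\end{itemize}
\end{Definition}

Let $A$ be admissible. Any elements $c_i\in T_{i,i+1}$, $1\leq i<n$, satisfy the Coxeter relations of $\Sym_n$. So $(i\ i+1)\mapsto c_i$ defines a homomorphism $\Sym_n\to A$, which splits $\psi$ and sends every $(i\,j)$ into $T_{ij}$. We call it a \emph{standard section}. Condition (A1) gives a way to define homomorphisms on $A$.

\begin{Lemma}
\label{extend}
Let $\theta$ be a map from $T$ to a group such that $\theta(t)^2=1$ and $\theta(\cj{s}{t})=\cj{\theta(s)}{\theta(t)}$ for all $s,t\in T$. Then $\theta$ extends to a homomorphism on $A$.
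\end{Lemma}

\begin{proof}
Consider the homomorphism $\Gamma_i\mapsto\theta(\Gamma_i)$ on the free group. By induction on the length of $w$, it sends the word $\cj{w}{\Gamma_i}$ to $\theta(t)$, where $t\in T$ is the element that this word represents. So it respects the relations in (A1), and the induced map on $A$ extends $\theta$.
\end{proof}

\subsection*{Adjoining a free generator}

The model for the next lemma is conjugation by $x_{(1)}$ in a wreath product, with $b=(1\,2)$ and $a=t_{12}(x)$. The elements $\gamma_j$ in the proof play the role of $d_{1j}(x)$.

\begin{Lemma}
\label{twist}
For $a,b\in T_{12}$ there is an automorphism $\theta$ of $A$ that preserves every $T_{ij}$, fixes $T\cap A_1$ pointwise, and satisfies $\theta(b)=a$ and $\theta(a)=aba$.
\end{Lemma}

\begin{proof}
Choose $c_i\in T_{i,i+1}$ for $2\leq i<n$. Let $\alpha$ and $\beta$ be the standard sections obtained by taking $c_1=a$ and $c_1=b$, respectively. They agree on $\Sym_{n-1}$, so
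$$\gamma_j:=\alpha(\sigma)\beta(\sigma)^{-1},\qquad\mbox{where }\sigma(1)=j,$$
depends only on $j$. It lies in $\ker\psi$, so conjugation by $\gamma_j$ preserves supports. For $t\in T$ we define
$$\theta(t):=\cj{\gamma_j}{t},\qquad\mbox{where $j$ is any letter outside the support of $t$.}$$
If $k$ is another such letter and $\tau=(j\,k)$, then $\gamma_k=\alpha(\tau)\gamma_j\beta(\tau)$. By (A2), $\beta(\tau)$ commutes with $t$ and $\alpha(\tau)$ commutes with $\cj{\gamma_j}{t}$. Hence $\theta(t)$ is well defined.

We check that $\theta(\cj{s}{t})=\cj{\theta(s)}{\theta(t)}$. If $s$ and $t$ have disjoint supports, both sides equal $\theta(t)$. Otherwise the supports of $s$, $t$ and $\cj{s}{t}$ cover at most three letters. For a fourth letter $j$, the map $\theta$ is conjugation by $\gamma_j$ on all three elements, and the equation is clear. So $\theta$ extends to an endomorphism of $A$ by Lemma \ref{extend}. Exchanging $a$ and $b$ inverts every $\gamma_j$ and therefore produces an inverse of $\theta$. Since $\gamma_1=1$, the elements of $T\cap A_1$ are fixed.

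Finally, put $c:=c_2$. From $(1\,3)=(2\,3)(1\,2)(2\,3)$ we get $\gamma_3=cac\cdot cbc=cabc$. If $t$ is $a$ or $b$, then both $t$ and $u:=abt$ lie in $T_{12}$. Applying (A2) twice gives
$$\theta(t)=\cj{cab}{(\cj{c}{t})}=\cj{cab}{(\cj{t}{c})}=\cj{c}{(\cj{u}{c})}=\cj{c}{(\cj{c}{u})}=u.$$
Thus $\theta(b)=a$ and $\theta(a)=aba$.
\end{proof}

We call a homomorphism $\phi:\EE(H,n)\to A$ \emph{compatible} if it sends every reflection $t_{ij}(h)$ into $T_{ij}$. By Lemma \ref{generate}, $\psi\circ\phi$ is then the projection onto $\Sym_n$. We regard $\EE(H,n-1)$ as the subgroup of $\EE(H,n)$ on the letters $2,\dots,n$. As $n-1\geq3$, it is generated by the $t_{ij}(h)$ with $i,j\neq1$.

\begin{Proposition}
\label{adjoin}
Let $\phi:\EE(H,n)\to A$ be compatible and let $a\in T_{12}$. Let $H':=H\ast\langle x\rangle$ with $\langle x\rangle$ infinite cyclic. Then $\phi$ extends to a compatible homomorphism $\EE(H',n)\to A$ that sends $t_{12}(x)$ to $a$.
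\end{Proposition}

\begin{proof}
Put $b:=\phi((1\,2))$ and let $\theta$ be as in Lemma \ref{twist}. We form $\widehat A:=A\rtimes\langle\xi\rangle$, where $\xi$ has infinite order and acts as $\theta$. Then
\begin{itemize}
\item[(i)] $\xi$ commutes with $\phi(\EE(H,n-1))$, because $\theta$ fixes $T\cap A_1$;
\item[(ii)] $\xi$ commutes with $\cj{b}{\xi}=ba\xi$, because $\theta(ba)=a\cdot aba=ba$.
\end{itemize}

We have $H'=U\rtimes H$, where $U$ is free on the elements $\cj{h}{x}$, $h\in H$. So $U^n$ is generated by the set
$$V:=\{(\cj{h}{x})_{(i)}\mid h\in H,\ 1\leq i\leq n\},$$
subject only to the relations that generators in different positions commute. The group $\EE(H,n)$ permutes $V$ by conjugation, and the stabiliser of $x_{(1)}$ is $\EE(H,n-1)$. Moreover, every pair $(\cj{g}{x})_{(i)},(\cj{h}{x})_{(j)}$ with $i\neq j$ is a conjugate of the pair $x_{(1)},x_{(2)}$. Indeed, we can conjugate by $d_{ik}(g)d_{jk}(h)\sigma$, where $\sigma(1)=i$, $\sigma(2)=j$ and $k$ is a third letter.

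By (i), the rule
$$\cj{e}{x_{(1)}}\ \mapsto\ \cj{\phi(e)}{\xi},\qquad e\in\EE(H,n),$$
is therefore a well-defined map $V\to\widehat A$. It sends each pair of generators in different positions to a conjugate of the pair $\xi,\cj{b}{\xi}$. By (ii), it extends to a homomorphism on $U^n$. This homomorphism is equivariant by construction, so it combines with $\phi$ to a homomorphism
$$\Phi:U^n\rtimes\EE(H,n)\to\widehat A.$$

The domain of $\Phi$ is the preimage of $\EE(H,n)$ under $(H')^n\rtimes\Sym_n\to H^n\rtimes\Sym_n$, so it contains $\EE(H',n)$. For $u\in U$ and $h\in H$, the reflection $t_{ij}(uh)$ is the conjugate of $t_{ij}(h)$ by $u_{(i)}$. Conjugation by $\xi$ preserves every $T_{ij}$, and conjugation by $A$ permutes these sets. Hence conjugation by $\Phi(U^n)$ preserves every $T_{ij}$, and $\Phi(t_{ij}(uh))\in T_{ij}$. Since the reflections generate $\EE(H',n)$, the restriction of $\Phi$ to this group takes values in $A$ and is compatible. It sends $t_{12}(x)$ to $\cj{\xi}{b}=a$.
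\end{proof}

\subsection*{The structure of admissible groups}

\begin{Theorem}
\label{structure}
Let $A$ be admissible, $n\geq4$, and $G:=A_1/\langle T\cap A_1\rangle$. Then
$$A\ \cong\ \KKt(G,n)\rtimes\Sym_n.$$
Under this isomorphism, $\psi$ is the projection onto $\Sym_n$, and the quotient map $A_1\to G$ is given by the first entry.
\end{Theorem}

\begin{proof}
A standard section is a compatible homomorphism on $\EE(1,n)=\Sym_n$. Conjugating $\Gamma_i$ by a suitable element of its image, we obtain $a_i\in T_{12}$. We apply Proposition \ref{adjoin} to $a_1,\dots,a_m$ in turn. The result is a compatible surjection
$$\phi:\EE(F,n)\to A$$
with $F$ free of rank $m$. The image of the set of reflections is a conjugacy class containing all the $a_i$, so it equals $T$.

Next we find the kernel. The condition $\phi(t_{12}(u))=\phi(t_{12}(v))$ is an equivalence relation on $F$. Conjugating by $d_{13}(g)$ and $d_{23}(g)$ and using (\ref{conj}), we see that it is invariant under left and right multiplication. So the class $R$ of $1$ is a normal subgroup of $F$. For $r\in R$, the map $\phi$ kills $d_{12}(r)=t_{12}(r)t_{12}(1)$. By (\ref{closure}), it factors through $\EE(F,n)/L_R$.

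By Lemma \ref{generate}, two reflections with the same image under $\phi$ are simultaneously conjugate to $t_{12}(1)$ and $t_{12}(r)$ for some $r\in R$. Hence they agree modulo $L_R$. Thus $\phi(t)\mapsto tL_R$, for reflections $t$, is a well-defined map from $T$ to $\EE(F,n)/L_R$. Its values are involutions and it respects conjugation, so it extends to $A$ by Lemma \ref{extend}. The extension is inverse to the map induced by $\phi$, as one sees on generators. Therefore
$$A\ \cong\ \EE(F,n)/L_R\ =\ \KKt(F/R,n)\rtimes\Sym_n.$$

It remains to identify $F/R$. On $\phi^{-1}(A_1)=\KK(F,n)\rtimes\Sym_{n-1}$, the first entry defines a homomorphism $p$ onto $F$. Its kernel $\EE(F,n-1)$ is generated by the reflections that fix the letter $1$, and $\phi$ maps these onto $T\cap A_1$. Hence $p$ induces an isomorphism from $G$ to $F/p(L_R)=F/R$.
\end{proof}

\section{The affine fundamental group}
\label{affinesec}

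We return to the morphism $f$ and the group $A$ of Section \ref{geometry}.

\begin{Theorem}
\label{affine}
Let $f:X\to\PP^2$ be a good generic projection of degree $n$, or more generally a morphism as in Section \ref{geometry}. Then
$$\pi_1(\Xaffgal)/\Caff\ \cong\ \KKt(\pi_1(\Xaff),n).$$
\end{Theorem}

\begin{proof}
We obtain $A$ from the presentation in Theorem \ref{zvk} by imposing $\Gamma_i^2=1$ and killing the generators of $\Caff$. Once meridians are involutions, killing these generators means imposing the relations $\cj{s}{t}=t$ and $\cj{s}{t}=\cj{t}{s}$ of (A2). Each of them equates two conjugates of generators, so (A1) holds too. Thus $A$ is admissible. By Proposition \ref{dictionary}, the group $G$ of Theorem \ref{structure} is $\pi_1(\Xaff)$, and $\pi_1(\Xaffgal)/\Caff\cong\ker\psi\cong\KKt(G,n)$.
\end{proof}

\section{The projective fundamental group}
\label{projectivesec}

Put $G:=\pi_1(\Xaff)$ and let $\bar\delta\in G$ be the image of $\delta$. By Theorem \ref{zvk} and Proposition \ref{dictionary}, the kernel $K$ of $G\to\pi_1(X)$ is central and generated by $\bar\delta$. For $k\geq1$ let $\kappa_k:K^k\to G^{\ab}$ be the product map.

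\begin{Theorem}
\label{projective}
For $f$ as in Theorem \ref{affine}, there are a cyclic subgroup $Z$ of $H_2(G,\ZZ)$ and central extensions
\begin{gather*}
0\to H_2(G,\ZZ)/Z\to\pi_1(\Xgal)/\Cproj\to Q\to1,\\
0\to\ker\kappa_{n-1}\to Q\to\KK(\pi_1(X),n)\to1.
\end{gather*}
The kernel of the first lies in the commutator subgroup of $\pi_1(\Xgal)/\Cproj$.
\end{Theorem}

In \cite[Theorem 4.5]{li} the ambient group in the last assertion is misprinted as $\KK(\pi_1(X),n)$.

\begin{proof}
By Theorem \ref{structure} and Proposition \ref{dictionary}, we have $A\cong\KKt(G,n)\rtimes\Sym_n$ and
$$\pi_1(\Xgal)/\Cproj\ \cong\ \KKt(G,n)/\langle\delta\rangle.$$
Since $\delta$ is central in $A$, its image in $\KK(G,n)$ is $\Sym_n$-invariant. The first entry of this image is $\bar\delta$, so all entries are. Hence $\langle\delta\rangle$ maps onto the diagonal $\Delta$ of $K^n$. With
$$Z:=\langle\delta\rangle\cap H_2(G,\ZZ),\qquad Q:=\KK(G,n)/\Delta,$$
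Proposition \ref{hopf} gives the first extension and the assertion about its kernel.

The map $\KK(G,n)\to\KK(\pi_1(X),n)$ is surjective by Lemma \ref{generate}. Its kernel is $K^n\cap\KK(G,n)=\ker\kappa_n$, which is central and contains $\Delta$. As $K^n$ is the direct product of $K^{n-1}\times\{1\}$ and $\Delta$, we get $\ker\kappa_n/\Delta\cong\ker\kappa_{n-1}$. This gives the second extension.
\end{proof}

\section{Examples}
\label{examples}

\subsection*{Simply connected surfaces}

If $X$ is simply connected, then $G=K$ is cyclic and $H_2(G,\ZZ)=0$. The Gysin sequence identifies $K=H_1(\Xaff,\ZZ)$ with the cokernel of the map $H_2(X,\ZZ)\to\ZZ$ given by intersection with the smooth connected curve $X-\Xaff$. So $K\cong\ZZ/d\ZZ$, where $d$ is the divisibility of the class of this curve in $H^2(X,\ZZ)$. The two theorems now give
$$\pi_1(\Xaffgal)/\Caff\cong(\ZZ/d\ZZ)^{n-1},\qquad
\pi_1(\Xgal)/\Cproj\cong(\ZZ/d\ZZ)^{n-2},$$
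as in \cite[Proposition 4.11]{li}.

\subsection*{The Veronese surface}

A generic projection from the Veronese surface in $\PP^5$ has $n=4$ and $d=2$, and lies outside the range of \cite{li}. By a result of Moishezon and Teicher recalled in \cite[Remark 5.3]{li}, its Galois closure is an Abelian surface. Our proof applies and yields $\pi_1(\Xgal)/\Cproj\cong(\ZZ/2\ZZ)^2$. So Liedtke's formula for the quotient holds in this case too, and $\Cproj$ has index $4$ in $\pi_1(\Xgal)\cong\ZZ^4$.

\begin{thebibliography}{RTV}

\bibitem[Br]{br}
K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Co]{co}
J.~I.~Cogolludo-Agust\'in, \emph{Braid monodromy of algebraic curves}, Ann. Math. Blaise Pascal 18 (2011), 141--209.

\bibitem[DL]{dl}
W.~Dicks, I.~J.~Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. 127 (1999), 343--348.

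\bibitem[vK]{vk}
E.~R.~van Kampen, \emph{On the fundamental group of an algebraic curve}, Amer. J. Math. 55 (1933), 255--260.

\bibitem[Li]{li}
C.~Liedtke, \emph{Fundamental groups of Galois closures of generic projections}, Trans. Amer. Math. Soc. 362 (2010), 2167--2188. Statements are numbered as in arXiv:math/0505406, revision of June 2008.

\bibitem[MT]{mote}
B.~Moishezon, M.~Teicher, \emph{Simply-connected algebraic surfaces of positive index}, Invent. Math. 89 (1987), 601--643.

\bibitem[RTV]{rtv}
L.~Rowen, M.~Teicher, U.~Vishne, \emph{Coxeter covers of the symmetric groups}, J. Group Theory 8 (2005), 139--169; arXiv:math/0405185.

\bibitem[Si]{si}
S.~Sinchuk, \emph{Parametrized symmetric groups and the second homology of a group}, arXiv:1705.10912.

\end{thebibliography}

\end{document}
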